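\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gup}{\overline{\Gamma}}
\newcommand{\Glo}{\underline{\Gamma}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}

\begin{document}
\title{A short proof of the Gaussian bounds for noise correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Mossel's theorem on the expected
product of low influence functions on correlated spaces. The proof reveals
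the coordinates one at a time and works with the functions as they are given.
It needs no smoothing by a noise operator, no Fourier or Efron--Stein
expansion, no invariance principle and no isoperimetric inequality.

The bounds obtained are stronger than the original ones. In the Gaussian
bound the error is an explicit power of the largest influence $\tau$. For
$k$ pairwise independent spaces the error is at most
$\frac14\binom k3\sqrt\tau$, with no other assumption on the spaces. This
second bound takes one Taylor expansion and the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

\subsection{Products of low influence functions}

This paper concerns the expectation $\E[f_1\cdots f_k]$ in the following
setting. For $1\le i\le n$ let $Z_i=(X_i^1,\dots,X_i^k)$ be a random vector
with finitely many values. The vectors $Z_1,\dots,Z_n$ are independent and
may have different laws. The $k$ entries of each vector may be dependent.
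We put $X^j=(X_1^j,\dots,X_n^j)$, and $f_j$ always denotes a function of
$X^j$. Its $i$th \emph{influence} is
\[
\Inf_i(f_j)=\E\big[\Var[f_j\mid X_l^j,\ l\ne i]\big].
\]

The main theorem of Mossel's paper \cite[Theorem 1.14]{Mossel} makes two
assertions about $[0,1]$-valued functions with small influences. Up to a
small error, $\E[f_1\cdots f_k]$ lies between two explicit Gaussian
quantities. If the entries of each $Z_i$ are pairwise independent, it is
close to $\E[f_1]\cdots\E[f_k]$. The theorem extends Majority is Stablest
\cite{MOO} and is a standard tool in social choice and hardness of
approximation. We give a simpler proof of both assertions.

\subsection{Correlated spaces}

\begin{definition}
The \emph{correlation} $\rho(X,Y)$ of two finitely valued random variables
is the least $r\ge0$ such that
\[
\Cov[u(X),v(Y)]\le r\sqrt{\Var[u(X)]\,\Var[v(Y)]}
\]
for all real functions $u,v$. We say that $X$ \emph{has atoms at least
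$\alpha$} if each value in its support has probability at least $\alpha$.
\end{definition}

Thus $\rho(X,Y)=0$ exactly when $X$ and $Y$ are independent. If $X$ has
atoms at least $\alpha$, then for every function $u$ and every $p\ge1$,
\begin{equation}\label{eq:atom}
|u(X)|\le\alpha^{-1/p}\,\|u(X)\|_p .
\end{equation}

\subsection{Gaussian stability}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution
function.

\begin{definition}
Let $G,H$ be jointly Gaussian with means $0$, variances $1$ and covariance
$r\in[0,1]$. For $x,y\in[0,1]$ put
\begin{align*}
\Gup_r(x,y)&=\P[G\le\Phi^{-1}(x),\ H\le\Phi^{-1}(y)],\\
\Glo_r(x,y)&=\P[G\le\Phi^{-1}(x),\ H\ge\Phi^{-1}(1-y)]=x-\Gup_r(x,1-y).
\end{align*}
For $k\ge3$, and $\Gamma$ equal to either $\Gup$ or $\Glo$, put
\[
\Gamma_{r_1,\dots,r_{k-1}}(\mu_1,\dots,\mu_k)
=\Gamma_{r_1}\big(\mu_1,\Gamma_{r_2,\dots,r_{k-1}}(\mu_2,\dots,\mu_k)\big).
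\]
\end{definition}

By their definition, $\Gup_r$ and $\Glo_r$ are nondecreasing and
$1$-Lipschitz in each argument.

\subsection{Statements of the results}

Throughout the paper $0<\alpha\le\frac12$, $0\le\rho<1$, $\tau>0$, and
\begin{equation}\label{eq:lambda}
\lam=\frac{1-\rho}{2+\ln(1/\alpha)}\in\Big(0,\frac12\Big).
\end{equation}
The letters $C$ and $C_0$ denote absolute constants.

\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_k$ take values in $[0,1]$ and have means
$\mu_1,\dots,\mu_k$. Suppose that $\Inf_i(f_j)\le\tau$ for all $i,j$.
\begin{enumerate}
\item[(a)] Let $\mathbf r=(r_1,\dots,r_{k-1})\in[0,1]^{k-1}$. Suppose that
every $X_i^j$ has atoms at least $\alpha$, and that
\begin{equation}\label{eq:hyp}
\rho\big(X_i^j,(X_i^{j+1},\dots,X_i^k)\big)\le\min(r_j,\rho)
\qquad\text{for all $i$ and all $j<k$.}
\end{equation}
Then
\[
\Glo_{\mathbf r}(\mu_1,\dots,\mu_k)-Ck\tau^{\lam/16}
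\le\E\Big[\prod_{j=1}^kf_j\Big]\le
\Gup_{\mathbf r}(\mu_1,\dots,\mu_k)+Ck\tau^{\lam/16}.
\]
\item[(b)] Suppose instead that $X_i^1,\dots,X_i^k$ are pairwise independent
for each $i$. Then
\[
\Big|\E\Big[\prod_{j=1}^kf_j\Big]-\prod_{j=1}^k\mu_j\Big|
\le\frac14\binom k3\sqrt\tau .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 1.14]{Mossel}. The Gaussian
bound is stated there under three hypotheses: $Z_i$ has atoms at least
$\alpha$; each entry of $Z_i$ has correlation at most $\rho$ with the vector
of all the others; and the first $j$ entries have correlation at most $r_j$
with the last $k-j$. These imply the hypotheses of (a), because discarding
entries cannot shrink an atom or increase a correlation.

For an error of $\eps\le\frac12$ it is enough to take
\[
\tau=(\eps/k)^{O\left(\frac{\log(1/\alpha)}{1-\rho}\right)}
\quad\text{in (a)},\qquad\qquad
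\tau=\eps^2/k^6\quad\text{in (b)}.
\]
Both improve on the value
$\tau=\eps^{O\left(\frac{\log(1/\eps)\log(1/\alpha)}{(1-\rho)\eps}\right)}$
of \cite{Mossel}, where $k$ is fixed and enters the implicit constants (see
Theorem 4.2 there). Part (b) also drops the assumptions on $\alpha$ and
$\rho$.
\end{remark}

The same proofs give the relaxed influence conditions of
\cite[Proposition 1.15]{Mossel}.

\begin{proposition}\label{prop:relaxed}
For $k=2$, part (a) needs only $\min(\Inf_i(f_1),\Inf_i(f_2))\le\tau$ for
all $i$. If the entries of each $Z_i$ are $d$-wise independent, $d\ge2$,
then part (b) holds with error $\binom k{d+1}\sqrt\tau$ as soon as, for each
$i$, at most $d$ of the functions have $\Inf_i(f_j)>\tau$.
\end{proposition}

\subsection{Road map}

We reveal $Z_1,\dots,Z_n$ in order and follow a function of the conditional
means. The squared $L^2$ norms of their increments are at most $\tau$ and
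have bounded sum. So it suffices to bound the expected change at each step
by a product of these norms with total exponent greater than $2$.

\begin{itemize}
\item Section~\ref{sec:background} records these facts about the increments.
It also proves the standard hypercontractive inequality that we need.

\item For part (a) the function followed is $\Gup_r$. Consider a step in
which the two increments have conditional standard deviations $A\ge B$. In
Section~\ref{sec:gauss} we bound the expected gain by a multiple of $A^3$,
and also by a multiple of $AB$. It is therefore at most a multiple of
$A^{1+2\lam}B^{1-\lam}$. This expression has a factor from \emph{each} of
the two correlated spaces, so hypercontractivity applies to it directly.
The noise already present between the spaces makes smoothing unnecessary.
We sum over the steps in Section~\ref{sec:bilinear}.

\item For part (b) the function followed is the product itself. Pairwise
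independence removes the terms of orders one and two. It also bounds each
term of order three by a product of three $L^2$ norms. This proof, in
Section~\ref{sec:pairwise}, can be read right after
Section~\ref{sec:mart}.
\end{itemize}

\subsection{Earlier proofs and related work}

The proof in \cite{Mossel} first smooths the functions, and controls the
resulting error through the Efron--Stein decomposition. It then moves to
Gaussian space by a multi-dimensional invariance principle, truncates, and
applies Borell's theorem \cite{Borell} or, in part (b), Gaussian
independence. We bypass the invariance principle and do not reprove it.

The closest work, and the simplest earlier route to part (a) that we know,
is that of De, Mossel and Neeman \cite{DMN}; see also the survey
\cite{Survey}. They argue by induction on $n$, using the Hessian of $\Gup_r$
computed by Mossel and Neeman \cite{MN}. The idea of following $\Gup_r$
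along the martingales, the calculus in Lemma~\ref{lem:deriv} and the Taylor
bound \eqref{eq:cubic} come from these papers. The error term in \cite{DMN}
is the sum of the third absolute moments of the increments, and small
influences do not make this sum small. A second stage is therefore needed.
One applies a noise operator, estimates the third moments of the smoothed
increments by hypercontractivity, and transfers the bound back to the
original functions and correlation. Here the three-line estimate
\eqref{eq:mixed} lets us apply hypercontractivity to the original
increments, and the smoothing and the transfer both disappear.

Polynomial error bounds for two functions were obtained earlier by
stochastic calculus. Eldan, Mikulincer and Raghavendra \cite{EMR} treat
noise stability on the discrete cube. Wang \cite{Wang} treats a fixed finite
pair of correlated spaces, with constants depending on the pair, by means of
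a Wright--Fisher diffusion. Wang's proof also uses $\Gup_r$ and the
hypercontractivity of the given pair.

For part (b), Samorodnitsky and Trevisan \cite{ST} obtained an error of order
$\sqrt\tau$ in the special case of the Gowers inner product. Expanding in
one coordinate and cancelling the terms of orders one and two goes back to
Lindeberg's method. Austrin and Mossel \cite{AM} do this under pairwise
independence for functions of low degree. What frees us from any degree
assumption is a second use of pairwise independence, in \eqref{eq:triple},
applied to martingale increments.

\section{Background: Martingales and Hypercontractivity}\label{sec:background}

\subsection{Influences and martingale increments}\label{sec:mart}

Let $\F_i$ be the $\sigma$-field generated by $Z_1,\dots,Z_i$. For a function
$f=f(X^j)$ with values in $[0,1]$, put
\[
\Delta_if=\E[f\mid\F_i]-\E[f\mid\F_{i-1}].
\]
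The $Z_i$ are independent, so $\E[f\mid\F_i]$ is the average of $f$ over
$X_{i+1}^j,\dots,X_n^j$. In particular $\Delta_if$ \emph{depends only on}
$X_1^j,\dots,X_i^j$. Given $\F_{i-1}$, the vector $Z_i$ keeps its law, and
$\Delta_if$ is a mean zero function of $X_i^j$. Moreover,
\begin{equation}\label{eq:mart}
\|\Delta_if\|_2^2\le\Inf_i(f),\qquad
\sum_{i=1}^n\|\Delta_if\|_2^2=\Var[f]\le\frac14 .
\end{equation}
The first bound holds because $\Delta_if$ is the conditional expectation of
$f-\E[f\mid X_l^j,\ l\ne i]$ given $\F_i$. The second is the orthogonality of
martingale increments.

\subsection{Hypercontractivity for a correlated pair}

When $k=2$ we write $Z_i=(X_i,Y_i)$, $X=X^1$ and $Y=X^2$. The next lemma is
a form of a standard inequality; see \cite{AG} and
\cite[Chapters 9 and 10]{OD}. For completeness we prove it, using the second
derivative argument familiar from the uniform convexity of $L^p$ \cite{BCL}.

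\begin{lemma}\label{lem:hyper}
Suppose that each $X_i$ has atoms at least $\alpha$ and that
$\rho(X_i,Y_i)\le\rho$. Then for all nonnegative functions $A=A(X)$ and
$B=B(Y)$,
\[
\E\big[A^{1+2\lam}B^{1-\lam}\big]\le\|A\|_2^{1+2\lam}\,\|B\|_2^{1-\lam}.
\]
\end{lemma}

\begin{proof}
Let $p=2/(1+2\lam)\in(1,2)$. We show that for nonnegative $U=U(X)$ and
$V=V(Y)$,
\begin{equation}\label{eq:hyper}
\E[UV]\le\|U\|_p\|V\|_2 .
\end{equation}
The lemma follows on taking $U=A^{1+2\lam}$ and $V=B^{1-\lam}$, since
$\|B^{1-\lam}\|_2\le\|B\|_2^{1-\lam}$.

Let $n=1$. By continuity we may assume $U>0$. For $0\le t\le1$ put
$U_t=\E U+t(U-\E U)$ and $\psi(t)=(\E[U_t^p])^{2/p}$. Then $\psi(0)=(\E U)^2$
and $\psi'(0)=0$. Differentiate twice, drop the nonnegative term that comes
from the convexity of $z\mapsto z^{2/p}$, and use \eqref{eq:atom}:
\[
\psi''(t)\ge2(p-1)\,\E\Big[\Big(\frac{\|U_t\|_p}{U_t}\Big)^{2-p}(U-\E U)^2\Big]
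\ge2(p-1)\alpha^{2\lam}\,\Var[U].
\]
By \eqref{eq:lambda},
\[
(p-1)\alpha^{2\lam}\ge\big((1-2\lam)\alpha^\lam\big)^2
\ge\big(1-2\lam-\lam\ln(1/\alpha)\big)^2=\rho^2 .
\]
Hence $\|U\|_p^2=\psi(1)\ge(\E U)^2+\rho^2\Var[U]$. By Cauchy--Schwarz in
$\mathbb R^2$,
\[
\E[UV]\le\E U\,\E V+\rho\sqrt{\Var[U]\,\Var[V]}\le\|U\|_p\|V\|_2 .
\]

For $n>1$, condition on $(X_n,Y_n)$, use induction, and then use the case
$n=1$:
\[
\E[UV]\le\E\big[\|U(\cdot,X_n)\|_p\,\|V(\cdot,Y_n)\|_2\big]
\le\|U\|_p\|V\|_2 .\qedhere
\]
\end{proof}

\section{The Gaussian Stability Function}\label{sec:gauss}

In this section $r\in[0,1]$ is fixed and $J=\Gup_r$.

\subsection{Elementary estimates}

For $x,y\in(0,1)$ write $s=\Phi^{-1}(x)$ and $t=\Phi^{-1}(y)$. Their
derivatives are $s'=1/\varphi(s)$ and $t'=1/\varphi(t)$. When $r<1$, let $w$
be the density of $(G,H)$ at $(s,t)$.

\begin{lemma}\label{lem:deriv}
Let $0<\eta<\frac12$.
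\begin{enumerate}
\item[(i)] If $r>1-\eta^2$, then $J(x,y)\ge\min(x,y)-\eta$.
\item[(ii)] If $r\le1-\eta^2$, then
\begin{equation}\label{eq:hess}
J_{xx}=-rw\,s'^2,\qquad J_{xy}=w\,s't',\qquad J_{yy}=-rw\,t'^2 .
\end{equation}
The function $J$ is concave in each variable separately, and $J(x,y)\ge xy$.
On $[\eta,1-\eta]^2$ its partial derivatives of orders two and three are at
most $K=C_0\eta^{-7}$ in absolute value.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry let $x\le y$. The variables $S=(G+H)/2$ and $T=(H-G)/2$ are
independent, $S$ has density at most $\pi^{-1/2}$, and $\E[T^2]=(1-r)/2$. So
\[
x-J(x,y)\le\P[G\le s<H]\le\P\big[|S-s|\le|T|\big]
\le2\pi^{-1/2}\,\E|T|\le\sqrt{1-r}<\eta .
\]

(ii) Let $\sigma=\sqrt{1-r^2}\ge\eta$. We have
$J_x=\P[H\le t\mid G=s]=\Phi((t-rs)/\sigma)$ and
$w=\varphi(s)\varphi((t-rs)/\sigma)/\sigma$. Differentiation and symmetry
give \eqref{eq:hess}, and with it separate concavity. Since $J(0,y)=0$ and
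$J(1,y)=y$, concavity in $x$ gives $J(x,y)\ge xy$.

On $[\eta,1-\eta]^2$ we have $\eta\le\Phi(-|s|)\le e^{-s^2/2}$, and the same
for $t$. Thus $|s|,|t|,s',t'$ are $O(\eta^{-1})$, and so is $w\le1/\sigma$.
The expressions in \eqref{eq:hess} are therefore $O(\eta^{-3})$. Finally
$s''=ss'^2$ and $w_x=-ws'(s-rt)/\sigma^2$, and likewise in $y$. So one more
differentiation multiplies each expression by a factor $O(\eta^{-4})$.
\end{proof}

\subsection{The gain in one step}

\begin{lemma}\label{lem:step}
Let $0<\eta<\frac12$ and $r\le1-\eta^2$. Let $X$ and $Y$ have atoms at least
$\alpha$, with $\rho(X,Y)\le r$. Let $a=a(X)$ and $b=b(Y)$ have mean zero,
and let $x,y$ be numbers such that $x+a$ and $y+b$ take values in
$[\eta,1-\eta]$. Then, with $A=\|a\|_2$ and $B=\|b\|_2$,
\[
D:=\E[J(x+a,y+b)]-J(x,y)
\le2K\big(A^{1+2\lam}B^{1-\lam}+A^{1-\lam}B^{1+2\lam}\big).
\]
\end{lemma}

\begin{proof}
By symmetry let $A\ge B$. We bound $D$ in two ways.

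First expand $J$ to second order at $(x,y)$. The linear terms have mean zero.
By \eqref{eq:hess} and $\E[ab]\le rAB$, the quadratic terms have mean
\[
\frac w2\big(2s't'\,\E[ab]-rs'^2A^2-rt'^2B^2\big)
\le-\frac{rw}2(s'A-t'B)^2\le0 .
\]
By \eqref{eq:atom}, both $\E|a|^3$ and $\E|b|^3$ are at most
$\alpha^{-1/2}A^3$. Hence
\begin{equation}\label{eq:cubic}
D\le\frac K6\,\E\big[(|a|+|b|)^3\big]\le2K\alpha^{-1/2}A^3 .
\end{equation}

Next, integrating $J_{xy}$ over a rectangle gives
\[
J(x+a,y+b)\le J(x+a,y)+J(x,y+b)-J(x,y)+K|ab| .
\]
By separate concavity, each of the first two terms on the right has mean at
most $J(x,y)$. Hence
\begin{equation}\label{eq:mixed}
D\le K\,\E|ab|\le KAB .
\end{equation}

The geometric mean of the two bounds, with weights $\lam$ and $1-\lam$, gives
\[
D\le K(4/\alpha)^{\lam/2}A^{1+2\lam}B^{1-\lam}.
\]
By \eqref{eq:lambda}, $(4/\alpha)^{\lam/2}\le e^{1/2}<2$.
\end{proof}

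\section{Bounds on Products of Functions}\label{sec:bounds}

\subsection{The Gaussian bounds}\label{sec:bilinear}

We begin with two functions.

\begin{theorem}\label{thm:two}
Let $r\in[0,1]$. Suppose that for each $i$ the variables $X_i$ and $Y_i$ have
atoms at least $\alpha$, and $\rho(X_i,Y_i)\le\min(r,\rho)$. Let $f=f(X)$ and
$g=g(Y)$ take values in $[0,1]$, with $\min(\Inf_i(f),\Inf_i(g))\le\tau$ for
all $i$. Then
\[
\Glo_r(\E f,\E g)-C\tau^{\lam/16}\le\E[fg]\le\Gup_r(\E f,\E g)+C\tau^{\lam/16}.
\]
\end{theorem}

\begin{proof}
The lower bound is the upper bound for $f$ and $1-g$, so we prove the upper
bound. Put $J=\Gup_r$ and $\eta=\tau^{\lam/16}$. Taking $C\ge2$, we may
assume $\eta<\frac12$. Since $\E[fg]\le\min(\E f,\E g)$,
Lemma~\ref{lem:deriv}(i) lets us assume $r\le1-\eta^2$. We may also assume
that $f$ and $g$ take values in $[\eta,1-\eta]$. Indeed, replacing them by
$\eta+(1-2\eta)f$ and $\eta+(1-2\eta)g$ increases no influence, and changes
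each of $\E[fg]$ and $J(\E f,\E g)$ by at most $2\eta$.

Define $A_i,B_i\ge0$ by
\[
A_i^2=\E[(\Delta_if)^2\mid\F_{i-1}],\qquad
B_i^2=\E[(\Delta_ig)^2\mid\F_{i-1}].
\]
By Section~\ref{sec:mart}, $A_i$ is a function of $X$ alone and $B_i$ is a
function of $Y$ alone. Their $L^2$ norms are $u_i=\|\Delta_if\|_2$ and
$v_i=\|\Delta_ig\|_2$. Let $W_i=J(\E[f\mid\F_i],\E[g\mid\F_i])$. Apply
Lemma~\ref{lem:step} given $\F_{i-1}$, and then Lemma~\ref{lem:hyper} to
$(X,Y)$ and to $(Y,X)$:
\begin{align*}
\E[W_i-W_{i-1}]
&\le2K\,\E\big[A_i^{1+2\lam}B_i^{1-\lam}+A_i^{1-\lam}B_i^{1+2\lam}\big]\\
&\le2K\big(u_i^{1+2\lam}v_i^{1-\lam}+u_i^{1-\lam}v_i^{1+2\lam}\big)\\
&\le4K\min(u_i,v_i)^\lam\max(u_i,v_i)^2 .
\end{align*}
The last line holds because the exponents $1+2\lam$ and $1-\lam$ are both at
least $\lam$ and add up to $2+\lam$. By \eqref{eq:mart},
$\min(u_i,v_i)\le\sqrt\tau$ and $\sum_i\max(u_i,v_i)^2\le\frac12$. Summing
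over $i$ and using $xy\le J(x,y)$, we get
\[
\E[fg]\le\E[W_n]\le W_0+2K\tau^{\lam/2}=J(\E f,\E g)+2C_0\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $\nu_j=\E[f_j\cdots f_k]$. For $j<k$, apply Theorem~\ref{thm:two} with
$X_i=X_i^j$, $Y_i=(X_i^{j+1},\dots,X_i^k)$, $f=f_j$ and
$g=f_{j+1}\cdots f_k$. The influences of $g$ play no role, since those of
$f$ are at most $\tau$. If $Z_i$ has atoms at least $\alpha$, as in
\cite{Mossel}, then so does $Y_i$, and the theorem applies as it stands. The
weaker assumption on atoms made in (a) is covered by Remark~\ref{rem:atoms}
below. We obtain
\[
\Glo_{r_j}(\mu_j,\nu_{j+1})-C\tau^{\lam/16}\le\nu_j
\le\Gup_{r_j}(\mu_j,\nu_{j+1})+C\tau^{\lam/16}.
\]
Both $\Glo_{r_j}$ and $\Gup_{r_j}$ are nondecreasing and $1$-Lipschitz in
the second argument. The claim follows by downward induction from
$\nu_k=\mu_k$.
\end{proof}

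\subsection{The pairwise independent bound}\label{sec:pairwise}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\Pi(x)=x_1\cdots x_k$. This polynomial is multilinear, and all its
partial derivatives lie in $[0,1]$ on $[0,1]^k$. So for $x$ and $x+a$ in
$[0,1]^k$, Taylor's theorem gives
\[
\Big|\Pi(x+a)-\Pi(x)-\sum_ja_j\,\partial_j\Pi(x)
-\sum_{j<l}a_ja_l\,\partial_j\partial_l\Pi(x)\Big|
\le\sum_{j<l<m}|a_ja_la_m| .
\]
Take $x_j=\E[f_j\mid\F_{i-1}]$ and $a_j=\Delta_if_j$. Given $\F_{i-1}$, the
point $x$ is fixed and the $a_j$ are pairwise independent with mean zero.
The two sums on the left therefore have mean zero. Taking expectations and
summing over $i$,
\[
\Big|\E\Big[\prod_jf_j\Big]-\prod_j\mu_j\Big|
\le\sum_{j<l<m}\ \sum_{i=1}^n\E\big|\Delta_if_j\,\Delta_if_l\,\Delta_if_m\big| .
\]
The vectors $X^l$ and $X^m$ are independent, and hence so are $\Delta_if_l$
and $\Delta_if_m$. By Cauchy--Schwarz,
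\begin{equation}\label{eq:triple}
\E\big|\Delta_if_j\,\Delta_if_l\,\Delta_if_m\big|
\le\|\Delta_if_j\|_2\,\|\Delta_if_l\,\Delta_if_m\|_2
=\|\Delta_if_j\|_2\,\|\Delta_if_l\|_2\,\|\Delta_if_m\|_2 .
\end{equation}
By \eqref{eq:mart} the first factor is at most $\sqrt\tau$, and the product
of the other two, summed over $i$, is at most $\frac14$.
\end{proof}

This completes the proof of \cite[Theorem 1.14]{Mossel}.

\subsection{Relaxed conditions}

\begin{proof}[Proof of Proposition~\ref{prop:relaxed}]
The first claim is Theorem~\ref{thm:two}. For the second, expand $\Pi$ to
order $d$ in the last proof. The terms of orders $1,\dots,d$ have mean zero,
and the remainder is at most $\sum_{|S|=d+1}\prod_{j\in S}|\Delta_if_j|$.
Each such $S$ contains an index $j$ with $\Inf_i(f_j)\le\tau$, and every
increment has $L^2$ norm at most $\frac12$. Any $d$ of the increments are
independent, so as in \eqref{eq:triple},
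\[
\E\prod_{j\in S}|\Delta_if_j|\le\prod_{j\in S}\|\Delta_if_j\|_2
\le2^{2-d}\sqrt\tau\sum_{j\in S}\|\Delta_if_j\|_2^2 .
\]
By \eqref{eq:mart}, the sum over $i$ is at most
$2^{-d}(d+1)\sqrt\tau\le\sqrt\tau$.
\end{proof}

\begin{remark}\label{rem:atoms}
Mossel's theorem does not need this remark. It shows that if
$\Inf_i(f)\le\tau$ for all $i$, then Theorem~\ref{thm:two} holds with no
assumption on the atoms of $Y_i$. That is what part (a) uses when only the
individual entries $X_i^j$ are assumed to have atoms at least $\alpha$. The
atoms of $Y_i$ were used in two places.

The first is \eqref{eq:hyper} with $X$ and $Y$ exchanged, that is,
$\E[UV]\le\|U\|_2\|V\|_p$. It suffices to treat $n=1$. Let $q=2/(1-2\lam)$ be
the exponent conjugate to $p$, and let $h=\E[U-\E U\mid Y]$. Computing
$\psi''$ as before, now for $\psi(t)=\|\E U+th\|_q^2$, and using H\"older's
inequality gives
\[
\|\E U+h\|_q^2\le(\E U)^2+(q-1)\|h\|_q^2 .
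\]
Since $\|h\|_2^2\le\rho^2\Var[U]$ and $\|h\|_\infty^2\le\alpha^{-1}\Var[U]$,
we have $\|h\|_q^2\le\rho^{2(1-2\lam)}\alpha^{-2\lam}\Var[U]$. By duality it
remains to check that $(q-1)\rho^{2(1-2\lam)}\alpha^{-2\lam}\le1$. This holds
if $\lam$ is replaced by $\lam'=\lam/2$ in the definitions of $p$ and $q$.
Indeed, $\lam'<\frac15$, so $\ln(q-1)\le5\lam'$, and
\[
5\lam'+2\lam'\ln(1/\alpha)\le\tfrac{12}5\lam'\big(2+\ln(1/\alpha)\big)
=\tfrac65(1-\rho)\le2(1-2\lam')\ln(1/\rho).
\]
So Lemma~\ref{lem:hyper} holds in both directions with $\lam'$ in place of
$\lam$.

The second is the bound on $\E|b|^3$ in \eqref{eq:cubic}. To avoid it, fix
$\theta>0$, and suppose that $|a|\le\theta^2$. Let $\bar b$ be $b$ truncated
to $[-\theta,\theta]$. By concavity, the function
$z\mapsto J(x,y+z)-zJ_y(x,y)$ does not decrease as $z$ moves from $b$ to
$\bar b$. Integrating $J_{xy}$ over a rectangle then gives
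\[
J(x+a,y+b)-bJ_y(x,y)\le J(x+a,y+\bar b)-\bar bJ_y(x,y)+K|a|\,|b-\bar b| .
\]
Here $|a|\,|b-\bar b|\le\theta b^2$ and $\E[a\bar b]\le rA\|\bar b\|_2$. The
expansion leading to \eqref{eq:cubic} now gives $D=O(K\theta(A^2+B^2))$ for
$\theta\le1$. By \eqref{eq:atom} this applies whenever
$A\le\sqrt\alpha\,\theta^2$. For larger $A$ we use \eqref{eq:mixed}. In all
cases,
\[
D\le O\big(K\theta(A^2+B^2)\big)+K(\sqrt\alpha\,\theta^2)^{-2\lam}A^{1+2\lam}B .
\]
This form of the step calls on \eqref{eq:hyper} only in its original
direction, with $U=A_i^{1+2\lam}$ and $V=B_i$, so $\lam$ need not be halved.
Since $\alpha^{-\lam}\le e$, $u_i^{2\lam}\le\tau^\lam$ and
$\sum_iu_iv_i\le\frac14$, the total gain is
$O\big(K(\theta+\theta^{-4\lam}\tau^\lam)\big)$. When $\lam\le\frac14$, the
choice $\theta=\tau^{\lam/2}$ makes this $O(K\tau^{\lam/2})$, as required.
When $\lam>\frac14$ we have $\alpha>e^{-2}$, and we take
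$\theta=\tau^{2\lam/5}$. As $\lam<\frac38$, the total gain is then
$O(K\eta^{32/5})$. This too is $O(\eta)$, because the proof of
Lemma~\ref{lem:deriv} in fact allows $K=O(\eta^{-5})$: one has
$w|s-rt|/\sigma^2=O(\sigma^{-2})$, so the third derivatives are
$O(\eta^{-2})\cdot O(\eta^{-3})$.
\end{remark}

\end{document}
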